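\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand\fC{\mathfrak{C}}
\newcommand\fT{\mathfrak{T}}
\newcommand\bC{\mathbb{C}}
\newcommand\bF{\mathbb{F}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\newcommand\bZ{\mathbb{Z}}
\newcommand\SL{\operatorname{SL}}
\newcommand\PSL{\operatorname{PSL}}
\newcommand\tr{\operatorname{tr}}
\newcommand\form[1]{\langle #1\rangle}
\newcommand\fform[1]{\langle\!\langle #1\rangle\!\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Hyperbolic triangles and the Cayley--Hamilton theorem]
{Hyperbolic triangles, once-punctured torus groups and the Cayley--Hamilton theorem}
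\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the hyperbolic structures on a torus with one cone point, whose angle is a fixed
irrational multiple of $\pi$. Kim, Koberda, Lee, Ohshika and Tan proved that a dense set of
these structures have a palindromic relation in their holonomy that does not follow from
any one torsion relation. We deduce this theorem from a single identity of $2\times2$
matrices. Applied to the holonomy, the identity produces the relations and locates them by
a closed formula. Applied to upper triangular matrices, it shows that they do not follow
from a torsion relation. We also shorten the proof of the companion theorem on generic
faithfulness, and recover the consequences for hyperbolic triangles.
\end{abstract}

\maketitle

\section{Introduction}

A hyperbolic triangle has three \emph{side involutions}, the half-turns about the midpoints
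of its sides. Which relations do they satisfy as the triangle varies with its area held
fixed? Kim, Koberda, Lee, Ohshika and Tan~\cite{KKLOT} showed that for most areas a generic
triangle has only the obvious relations, while a dense set of triangles has others. The
purpose of this note is to give short proofs of their results.

Two copies of a triangle of area $\varphi\in(0,\pi)$ glue up to a torus with one cone
point, of angle $\theta=2(\pi-\varphi)$. Throughout, $\theta$ and $\varphi$ are related in
this way. Let $\fC_\theta$ be the \emph{Fricke--Klein space} of marked hyperbolic tori
with one cone point of angle $\theta\in(0,2\pi)$. Each $\xi\in\fC_\theta$ has a holonomy map
\[
\rho_\xi\colon F_2=\form{X,Y,Z\mid XYZ=1}\longrightarrow\PSL(2,\bR),
\]
and the absolute values $x,y,z$ of the traces of $X,Y,Z$ serve as coordinates of $\xi$.
A property holds for a \emph{very general} point if it holds on a dense $G_\delta$ set.

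\begin{thm}[{\cite[Theorem 1.2]{KKLOT}}]\label{t:free}
If $\cos\theta$ is transcendental, then $\rho_\xi$ is faithful for a very general
$\xi\in\fC_\theta$.
\end{thm}

Our main concern is the opposite phenomenon. To exclude the relations that come from an
element of finite order, one uses the following notions from~\cite{KKLOT}.

\begin{defn}
A word $u\in F_2$ is of \emph{non-torsion-type} if it lies in no normal closure
$\fform{r^m}$ with $r\in F_2\setminus\{1\}$ and $m\ge2$. It is \emph{palindromic} if, for
one of the bases $\{X,Y\}$, $\{Y,Z\}$, $\{Z,X\}$, the automorphism inverting both basis
elements sends $u$ to $u^{-1}$.
\end{defn}

\begin{thm}[cf.~{\cite[Theorems 1.5 and 5.3]{KKLOT}}]\label{t:nontorsion}
Let $\theta\in(0,2\pi)\setminus\bQ\pi$. Then
\[
S_\theta:=\left\{s>2 \;\middle|\; s^2=\frac{\sin(N-1)\varphi}{\sin N\varphi}
\text{ for some integer }N\ge2\right\}
\]
is dense in $(2,\infty)$. If some coordinate of $\xi\in\fC_\theta$ belongs to $S_\theta$,
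then $\ker\rho_\xi$ contains a palindromic non-torsion-type word. Such points are dense in
$\fC_\theta$, and so are the points with two coordinates in $S_\theta$.
\end{thm}

The formula for $S_\theta$ is the only addition to the statements in~\cite{KKLOT}.
To return to triangles, let $\fT_\varphi$ be the space of triangles of area $\varphi$,
parametrized by their three angles, and let
$W=\form{P,Q,R\mid P^2=Q^2=R^2=1}$.

\begin{cor}[{\cite[Corollary 1.7]{KKLOT}}]\label{c:triangles}
\leavevmode
\begin{enumerate}
\item For all $\varphi$ outside a countable set, the side involutions of a very general
triangle in $\fT_\varphi$ define a faithful representation of $W$.
\item If $\varphi\notin\bQ\pi$, then for a dense set of triangles in $\fT_\varphi$ this
representation kills a nontrivial product of two involutions of $W$.
\end{enumerate}
\end{cor}

The proof of Theorem~\ref{t:nontorsion} in~\cite{KKLOT}, which is the only earlier one we
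know, has two parts. First, twist deformations of a triangle are used to find relations
$u_N$. Then $u_N$ is shown to be of non-torsion-type by means of Newman's spelling
theorem~\cite{Newman} and an examination of twenty-two families of subwords. We keep the
words $u_N$, which are due to those authors, and replace both parts by
Lemma~\ref{l:identity}, a consequence of the Cayley--Hamilton theorem.

The ingredients have precedents. Polynomial identities for words in a matrix and one of
its conjugates are developed systematically by Marshall and Martin~\cite{MM}, following
Gehring and Martin. Studying a relator $r^m$ through a representation in which $r$ has
finite order is the method of Baumslag, Morgan and Shalen~\cite{BMS}. Closest to our
Section~\ref{s:proof} is the work of Barmak~\cite[Section 2]{Barmak}, who shows that certain
words are not products of two $m$-th powers, because their winding polynomials are
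divisible neither by $m$ nor by a suitable product of cyclotomic polynomials. Our
triangular matrices compute a specialization of that polynomial, and our two cases
parallel his. For Theorem~\ref{t:free} we use the transcendence idea of~\cite{KKLOT},
arranged so that no case distinction arises.

\section{Fricke--Klein space}\label{s:prelim}

We need two standard facts. The first is Fricke's theorem (see~\cite[Section 2]{Goldman09}):
for each $w\in F_2$ there is a polynomial $g_w\in\bZ[x,y,z]$ that expresses the trace of
$w$ in terms of the traces of $X,Y,Z$, in every representation $F_2\to\SL(2,\bC)$. For the
commutator $[X,Y]=XYX^{-1}Y^{-1}$ it is
\[
\kappa(x,y,z)=x^2+y^2+z^2-xyz-2.
\]
If $w\ne1$, then $g_w^2-4$ is not the zero polynomial, since $w$ is hyperbolic in a
Fuchsian Schottky group of rank two.

The second (see~\cite[Section 3]{Goldman03}) is the identification
\[
\fC_\theta=\{(x,y,z)\in(2,\infty)^3\mid \kappa(x,y,z)=-2\cos(\theta/2)=2\cos\varphi\},
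\]
under which $\rho_\xi$ lifts to a representation $\tilde\rho_\xi\colon F_2\to\SL(2,\bR)$
giving $X,Y,Z$ the traces $x,y,z$. We use nothing about $\tilde\rho_\xi$ except these
three traces.

\begin{lem}\label{l:dense}
If $D$ is dense in $(2,\infty)^2$, then $\{(x,y,z)\in\fC_\theta\mid (x,z)\in D\}$ is dense
in $\fC_\theta$.
\end{lem}

\begin{proof}
Solved for $y$, the equation of $\fC_\theta$ reads
\[
2y=xz\pm\sqrt{(x^2-4)(z^2-4)-8(1-\cos\varphi)}.
\]
Given $(x,y,z)\in\fC_\theta$, increase $x$ and $z$ slightly to reach a point of $D$.
The radicand increases, so the same formula with the same sign gives a nearby point of
$\fC_\theta$.
\end{proof}

\section{Very general holonomy maps are faithful}

\begin{proof}[Proof of Theorem~\ref{t:free}]
The number $\lambda=2\cos\varphi$ is transcendental, as $\lambda^2=2+2\cos\theta$.
The pairs $(x,z)$ that are algebraically independent over the countable field
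$\bQ(\lambda)$ are dense in $(2,\infty)^2$. Let $\xi=(x,y,z)\in\fC_\theta$ lie over such a
pair. The field $\bQ(x,y,z)$ contains $\lambda,x,z$, so it has transcendence degree three,
and $\xi$ is a zero of no nonzero integer polynomial. By Lemma~\ref{l:dense}, the
$G_\delta$ set
\[
\bigcap_{w\ne1}\{\xi\in\fC_\theta\mid g_w(\xi)^2\ne4\}
\]
is therefore dense, and $\rho_\xi$ is faithful at each of its points.
\end{proof}

\section{Density of non-faithful holonomy maps}\label{s:density}

\subsection{A matrix identity}
Put $U:=XY$ and $V:=X^{-1}Y^{-1}$, so that $UV=[X,Y]$. For $N\ge1$ define
\[
v_N:=U(UV)^NV,\qquad w_N:=V(VU)^NU,\qquad u_N:=v_Nw_N^{-1}.
\]
Inverting $X$ and $Y$ exchanges $U$ with $V$, and hence $v_N$ with $w_N$. Thus $u_N$ is
palindromic.

Let $c_n\in\bZ[\lambda]$ be the Chebyshev polynomials, given by $c_0=0$, $c_1=1$ and
$c_{n+1}=\lambda c_n-c_{n-1}$. By induction, $c_n(2)=n$ and
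$c_n(2\cos\varphi)=\sin n\varphi/\sin\varphi$.

\begin{lem}\label{l:identity}
Let $k$ be a field. In any representation $F_2\to\SL(2,k)$ with $\tr Z=z$ and
$\tr[X,Y]=\lambda$, we have the equality of matrices
\[
v_N-w_N=\bigl(c_N(\lambda)\,z^2-c_{N-1}(\lambda)\bigr)\,(UV-VU).
\]
\end{lem}

\begin{proof}
By the Cayley--Hamilton theorem and induction, a matrix $M\in\SL(2,k)$ of trace $\lambda$
satisfies $M^N=c_N(\lambda)M-c_{N-1}(\lambda)I$. Taking $M=UV$ and $M=VU$ gives
\[
v_N-w_N=c_N(\lambda)\,(U^2V^2-V^2U^2)-c_{N-1}(\lambda)\,(UV-VU).
\]
Both $U=Z^{-1}$ and $V=(YX)^{-1}$ have trace $z$, so $U^2=zU-I$ and $V^2=zV-I$.
Hence $U^2V^2-V^2U^2=z^2(UV-VU)$.
\end{proof}

\subsection{Relations of non-torsion-type}
We postpone the following statement to the next section, where it is deduced from the same
lemma.

\begin{prop}\label{p:nontorsion}
The word $u_N$ is of non-torsion-type for every $N\ge2$.
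\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:nontorsion}]
Since $\varphi\notin\bQ\pi$, the multiples $N\varphi$ with $N\ge2$ are nonzero and dense
modulo $\pi$. So the numbers
\[
\frac{c_{N-1}(2\cos\varphi)}{c_N(2\cos\varphi)}
=\frac{\sin(N-1)\varphi}{\sin N\varphi}
=\cos\varphi-\sin\varphi\,\cot N\varphi
\]
are dense in $\bR$, and $S_\theta$ is dense in $(2,\infty)$. If $\xi=(x,y,z)\in\fC_\theta$
and $z^2$ is the $N$-th of these numbers, then Lemma~\ref{l:identity} gives
$\tilde\rho_\xi(v_N)=\tilde\rho_\xi(w_N)$. Thus $\ker\rho_\xi$ contains $u_N$, which is
palindromic and, by Proposition~\ref{p:nontorsion}, of non-torsion-type.

The automorphism $X\mapsto Y\mapsto Z\mapsto X$ permutes the coordinates cyclically and
preserves both properties of a word, so the same conclusion holds if $x$ or $y$ lies in
$S_\theta$. The last assertion is Lemma~\ref{l:dense} with $D=S_\theta\times S_\theta$.
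\end{proof}

\begin{rem}\label{r:hyperbolic}
Take determinants in Lemma~\ref{l:identity}, using $\det(A-B)=2-\tr AB^{-1}$ for
$A,B\in\SL(2,\bR)$, and $\tr[U,V]=\kappa(z,z,\lambda)$. With $\lambda=2\cos\varphi$ this gives
\[
\tr\tilde\rho_\xi(u_N)=2+(2-\lambda)(z^2-2-\lambda)
\bigl(c_N(\lambda)z^2-c_{N-1}(\lambda)\bigr)^2 .
\]
So $\rho_\xi(u_N)$ is hyperbolic at every point of $\fC_\theta$ off the curve
$c_N(\lambda)z^2=c_{N-1}(\lambda)$, which recovers \cite[Remark 5.6]{KKLOT}.
\end{rem}

\section{Proof of Proposition~\ref{p:nontorsion}}\label{s:proof}

Let $k$ be a field and let $t\in k^\times$ with $t^2\ne1$. Define
$\sigma\colon F_2\to\SL(2,k)$ on the basis $\{X,U\}$ by
\[
\sigma(X)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\sigma(U)=\begin{pmatrix}t&0\\0&t^{-1}\end{pmatrix}.
\]
A word in $X,Y$ in which $Y$ has exponent sum $n$ is sent to an upper triangular matrix with
diagonal $(t^n,t^{-n})$. In particular $\lambda=2$ and $z=t+t^{-1}$. The matrix
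\[
\sigma(V)^{-1}=\sigma(X^{-1}UX)=\begin{pmatrix}t&t-t^{-1}\\0&t^{-1}\end{pmatrix}
\]
is not diagonal, so $\sigma(U)$ and $\sigma(V)$ do not commute. By Lemma~\ref{l:identity},
the equality $\sigma(u_N)=I$ therefore implies
\begin{equation}\label{e:key}
N(t+t^{-1})^2=N-1 .
\end{equation}

Now suppose that $u_N\in\fform{r^m}$ with $m\ge2$. Whenever $\sigma(r)^m=\pm I$, we get
$\sigma(u_N)=\pm I$. As $Y$ has exponent sum zero in $u_N$, this means $\sigma(u_N)=I$, and
\eqref{e:key} holds. We choose $k$ and $t$ according to the exponent sum $n$ of $Y$ in $r$.

\smallskip
\noindent\textbf{Case $n\ne0$.}
Take $k=\bC$ and $t=e^{\pi i/(mn)}$. The eigenvalues $e^{\pm\pi i/m}$ of $\sigma(r)$ are
distinct, so $\sigma(r)^m=-I$. But \eqref{e:key} fails, because $(t+t^{-1})^2$ is an
algebraic integer and $(N-1)/N$ is not.

\smallskip
\noindent\textbf{Case $n=0$.}
Take $k=\bF_p(t)$, where $p$ is a prime dividing $m$ and $t$ is an indeterminate. The matrix
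$\sigma(r)$ is unipotent, so $\sigma(r)^m=I$. But \eqref{e:key} fails, because it would
force $p$ to divide both $N$ and $N-1$.

\smallskip
Either way we have a contradiction. \qed

\begin{rem}
The hypothesis $N\ge2$ is needed, since $u_1=[U^2,V^2]\in\fform{U^2}$. The value $N=1$
should thus be omitted from \cite[Proposition 5.5]{KKLOT}. This does not affect the
theorems of that paper, where $N$ may be taken large.
\end{rem}

\section{Coxeter extensions and triangles}

It remains to translate the two theorems into statements about triangles, a passage that is
standard (compare \cite[Section 4]{KKLOT}). View $F_2$ as a subgroup of index two in $W$ by
setting $X=QR$, $Y=RP$ and $Z=PQ$.

\begin{proof}[Proof of Corollary~\ref{c:triangles}]
Let $P,Q,R$ act as the side involutions of $\Delta\in\fT_\varphi$. Then $X,Y,Z$ are
hyperbolic. The absolute values $x,y,z$ of their traces are the numbers $2\cosh d$, where
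$d$ runs through the distances between the midpoints. The triangles $\Delta$, $Q\Delta$,
$QP\Delta$, $QPR\Delta$ fan out around a common vertex, at which the first three display the
three angles of $\Delta$. Hence $QPR$ is a rotation through $\pi-\varphi$ about that vertex,
and $[X,Y]=(QPR)^2$ has trace $\pm2\cos\varphi$.

Lift $X$ and $Y$ to matrices of positive trace. Then $\tr Z=z$, since
$\kappa(x,y,-z)>2$. As $\fT_\varphi$ is connected, $\Delta\mapsto(x,y,z)$ is a continuous
map $\Phi\colon\fT_\varphi\to\fC_{\theta'}$ for one fixed $\theta'\in\{\theta,2\pi-\theta\}$.
It is injective: $(x,y,z)$ determines the midpoints up to isometry, and these determine the
vertices as the fixed points of $QPR$, $RQP$ and $PRQ$. The target is a surface, because
$\partial_x\kappa=\partial_y\kappa=0$ would force $z=2$. By invariance of domain $\Phi$ is
open, so preimages of dense sets are dense.

(1) For all but countably many $\varphi$, the number $\cos\theta'=\cos2\varphi$ is
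transcendental. By Theorem~\ref{t:free}, the kernel in $W$ then meets $F_2$ trivially for a
very general $\Delta$. It thus has order at most two and is central, and $W$ has trivial
center.

(2) Conjugation by $R$ inverts $X$ and $Y$, so $w_N=Rv_NR$ and $u_N=(v_NRv_N^{-1})\,R$ is a
product of two involutions. It is nontrivial for $N\ge2$ by Proposition~\ref{p:nontorsion}.
The proof of Theorem~\ref{t:nontorsion} shows that some such $u_N$ is killed whenever
$z\in S_{\theta'}$, and this holds for a dense set of $\Delta$.
\end{proof}

\end{document}
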